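\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\GLp}{\mathrm{GL}^+(3)}
\newcommand{\SL}{\mathrm{SL}(3)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\pc}{^{\mathrm{pc}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\noindent{\sc proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Minimizing the logarithmic strain over deformations -- isotropic hulls and the relaxed exponentiated Hencky energy in three dimensions}
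\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that three laminations produce the polyconvex hull of every closed isotropic set of $3\times3$ matrices of bounded distortion which is either incompressible or invariant under scaling. For every unitarily invariant norm, this determines the least logarithmic strain $\norm{\log U}$ with which an incompressible body can meet affine boundary conditions. We then compute the quasiconvex envelope of the three-dimensional incompressible exponentiated Hencky energy $\exp(k\norm{\log U}_F^2)$ for all $k\ge\frac14$. The envelope is polyconvex, and it equals the energy up to the sharp threshold $\norm{\log U}_F^2=23.6\ldots$. We also find the best bound for the linear distortion of a limit of quasiconformal mappings in $\R^3$. These results disprove a conjecture of Neff, Ghiba and Lankeit and a conjecture of Hashemi and Martin.
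\end{abstract}

{\bf keywords}
logarithmic strain, exponentiated Hencky energy, unitarily invariant norm, polyconvex hull, relaxation, majorization, interlacing, linear distortion

\section{Introduction}
A deformation gradient $F\in\GLp$ is the product $F=R\,U$ of a rotation and the stretch tensor $U=\sqrt{F^TF}$. Lankeit, Neff and Nakatsukasa \cite{LNN} proved that no unitary matrix $Q$ and no branch of the logarithm can improve on this rotation:
\begin{equation}\label{eq:LNN}
 \min_{Q}\norm{\Log Q^*F}=\norm{\log U}=:\omega(F)
\end{equation}
for every unitarily invariant norm. For the Frobenius norm, $\omega$ is a geodesic distance from $F$ to the rotation group \cite{NEM}. Neff, Ghiba and Lankeit \cite{NGL} therefore proposed to base nonlinear elasticity on it, by means of the exponentiated Hencky energy. Its distortional part is
\begin{equation}\label{eq:Wk}
 W_k(F)=\exp\big(k\,\norm{\dev\log U}_F^2\big),\qquad k>0,
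\end{equation}
and for an incompressible material this is the whole energy, up to constants.

In the plane this plan succeeds, because $W_k$ is polyconvex for $k\ge\frac14$ \cite{GNS}. In three dimensions $W_k$ is not rank-one convex for any $k$ \cite{NGL}, nor is any other strictly monotone function of $\norm{\dev\log U}_F$ \cite{MGN18}. Ellipticity is known for $\norm{\dev\log U}_F^2\le\frac23$ \cite{GNM15} and was conjectured for $\norm{\dev\log U}_F^2<27$ \cite[Conj.~7.1]{NGL}. Polyconvexity has recently been obtained for a different, termwise exponentiated energy \cite{GWN}. Thus a three-dimensional body can reduce its logarithmic strain by forming microstructure, and to our knowledge it was not known by how much.

This paper answers that question for incompressible bodies. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $F\in\SL$. Let $\D(F)$ be the set of Lipschitz maps $\varphi\colon\Omega\to\R^3$ which agree with $F$ on $\partial\Omega$ and satisfy $\det\nabla\varphi=1$ almost everywhere. We continue the minimization \eqref{eq:LNN} from rotations to deformations,
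\begin{equation}\label{eq:flat}
 \omega^\flat(F):=\inf_{\varphi\in\D(F)}\ \esssup_\Omega\,\omega(\nabla\varphi),
\end{equation}
and give a formula for $\omega^\flat$ in every unitarily invariant norm (Theorem~\ref{thm:norms}). For the Frobenius norm and $k\ge\frac14$ we show that
\begin{equation}\label{eq:envelope}
 \inf_{\varphi\in\D(F)}\frac1{|\Omega|}\int_\Omega W_k(\nabla\varphi)=\exp\big(k\,\omega^\flat(F)^2\big),
\end{equation}
and that the right-hand side is polyconvex (Theorem~\ref{thm:hencky}). The set on which it differs from $W_k$ is described by one explicit inequality.

Both results rest on a statement about arbitrary isotropic sets $K$ of bounded distortion (Theorem~\ref{thm:main}). If $K$ is closed and either lies in $\SL$ or is invariant under scaling, then
\begin{equation}\label{eq:hulls}
 K^{(3)}=K^{\mathrm{rc}}=K^{\mathrm{qc}}=K\pc ,
\end{equation}
where $K^{(3)}$ arises from $K$ by three laminations. In the plane, rank-one convexity and polyconvexity agree for connected compact isotropic sets \cite{CT,CDMR} and for isotropic energies that are isochoric \cite{MGN17} or incompressible \cite{GMN18}. In three dimensions rank-one convexity does not in general imply even quasiconvexity \cite{Sverak}, and frame indifference does not change this \cite{CDD}. The closest three-dimensional result we know is that of DeSimone and Dolzmann \cite{DD} for nematic elastomers, which covers a single isotropic orbit in $\SL$.

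The scale-invariant case of \eqref{eq:hulls} also settles a question on quasiconformal mappings. Iwaniec \cite{Iwaniec} discovered that the linear distortion $H=\lambda_1/\lambda_3$ can increase in the limit. If $H\le M$ along a sequence in $\R^3$, then Gehring and Iwaniec \cite{GI} bound the distortion of the limit by a quantity of order $M^{4/3}$. Hashemi and Martin \cite{HM} found sequences in which $H$ grows by a factor close to $\sqrt2$ and conjectured that no larger factor occurs. We determine the best bound for every $M$ (Theorem~\ref{thm:qc}). It is asymptotic to $\frac19\,2^{4/3}M^{4/3}$, so the factor is unbounded.

Our method is to give the middle singular value a negative sign. The rank-one segments that matter then become segments of cubic polynomials, and the sets they bound are cut out by convex functions of $F+r\Cof F$ and $\det F$. Several ingredients are known. Interlacing inequalities for rank-one perturbations of singular values were used by \v{S}ilhav\'y \cite{Silhavy}. Signed singular values underlie the polyconvexity criteria of Mielke \cite{Mielke} and of Wiedemann and Peter \cite{WP}. Convex functions of $F+\Cof F$ appear in \cite{GWN}.

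Section~\ref{sec:prelim} collects the tools, section~\ref{sec:hulls} proves \eqref{eq:hulls}, and section~\ref{sec:min} solves the minimization problems. Two elementary but longer computations are placed in the appendix.

\emph{Notation}. The singular values of $F\in\GLp$ are $\lambda_1\ge\lambda_2\ge\lambda_3$, and $J=\det F$. We write $\norm\cdot_F$ for the Frobenius norm, $\norm\cdot_2$ for the spectral norm, and $t_+=\max\{t,0\}$. A set or function is \emph{isotropic} if it is invariant under multiplication by rotations from both sides. The \emph{shape} $x(F)$ is the decreasingly ordered vector of eigenvalues of $\dev\log U=\log U-\frac13(\log J)I$. It lies in the plane sector
\[
 \W=\{x\in\R^3: x_1\ge x_2\ge x_3,\ x_1+x_2+x_3=0\}.
\]

\section{Preliminaries}\label{sec:prelim}
\subsection{Convex hulls}
A function $\Phi\colon\R^{3\times3}\to\R$ is {\bf polyconvex} if it is a convex function of $(F,\Cof F,\det F)$. Such a function is convex on rank-one segments, that is, on segments whose end points differ by a matrix of rank at most one. It also satisfies \cite{Ball}
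\begin{equation}\label{eq:jensen}
 \Phi(F)\le\frac1{|\Omega|}\int_\Omega\Phi(\nabla\varphi)\qquad\text{for all }\varphi\in\D(F).
\end{equation}
For $K\subset\GLp$, the {\bf polyconvex hull} $K\pc$ consists of all $F\in\GLp$ with $\Phi(F)\le\sup_K\Phi$ for every polyconvex $\Phi$. The hulls $K^{\mathrm{qc}}$ and $K^{\mathrm{rc}}$ are defined in the same way with quasiconvex and rank-one convex functions. Put $K^{(0)}=K$, and let $K^{(j+1)}$ be the union of all rank-one segments with end points in $K^{(j)}$. Then
\[
 K^{(j)}\subset K^{\mathrm{rc}}\subset K^{\mathrm{qc}}\subset K\pc .
\]
If $K$ is isotropic, invariant under scaling, or contained in $\SL$, then so are all these sets.

Laminates can be realized by volume-preserving maps:
\begin{Theorem}[M\"uller and \v{S}ver\'ak \cite{MS}]\label{thm:MS}
Let $O$ be a bounded, relatively open subset of $\SL$, and let $F\in O^{(j)}$ for some $j$. Then there is $\varphi\in\D(F)$ with $\nabla\varphi\in O$ almost everywhere.
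\end{Theorem}

\subsection{Majorization and interlacing}
For $x,x'\in\W$, the {\bf majorization} $x'\prec x$ means that $x_1'\le x_1$ and $x_3'\ge x_3$. In particular $\sigma x\prec x$ for $0\le\sigma\le1$. The first lemma is known (see \cite{DD}).

\begin{Lemma}\label{lem:maj}
Let $K$ be isotropic, $F\in K$, $\det G=\det F$ and $x(G)\prec x(F)$. Then $G\in K^{(2)}$. Consequently $\Phi(G)\le\Phi(F)$ for every isotropic polyconvex $\Phi$.
\end{Lemma}
\pf One passes from $x(F)$ to $x(G)$ in at most two steps, each of which moves two entries closer together and keeps their sum \cite[2.B.1]{MOA}. Such a step replaces singular values $l_1,l_2,l_3$ by $l_1',l_2',l_3$, where $l_1'l_2'=l_1l_2$ and $t^2:=(l_1-l_2)^2-(l_1'-l_2')^2\ge0$. The two matrices $\diag(l_1',l_2',l_3)\pm t\,e_1\otimes e_2$ have the singular values $l_1,l_2,l_3$. So each step is one lamination. \qed

To $F\in\GLp$ we attach the polynomial
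\begin{gather*}
 P_F(s)=(s-\lambda_1)(s+\lambda_2)(s-\lambda_3)=s^3-\xi s^2-\eta s+J,\\
 \xi=\lambda_1-\lambda_2+\lambda_3,\qquad \eta=\lambda_2\lambda_3-\lambda_1\lambda_3+\lambda_1\lambda_2 .
\end{gather*}

\begin{Lemma}\label{lem:inter}
Let $F,G\in\GLp$ have singular values $\lambda_i$ and $\lambda_i'$ with
\[
 \lambda_1\ge\lambda_1',\qquad\lambda_2\le\lambda_2',\qquad\lambda_3\ge\lambda_3'.
\]
Then there is a rank-one segment $F_\theta\in\GLp$, $0\le\theta\le1$, with $P_{F_\theta}=(1-\theta)P_F+\theta P_G$. Along it $\xi,\eta,J$ are affine, $\lambda_1$ and $\lambda_3$ are nonincreasing, and $\lambda_2$ is nondecreasing.
\end{Lemma}
\pf Let $D=\diag(\lambda_1',-\lambda_2',\lambda_3')$. We have
\[
 -\lambda_2'\le-\lambda_2<\lambda_3'\le\lambda_3\le\lambda_1'\le\lambda_1 .
\]
By the converse of the interlacing theorem \cite[sec.~4.3]{HJ}, there is $n\in\R^3$ such that $D+n\otimes n$ has the eigenvalues $\lambda_1,-\lambda_2,\lambda_3$. Put $F_\theta=-D-(1-\theta)\,n\otimes n$. The eigenvalues of $-F_\theta$ are nonincreasing in $\theta$. Hence they keep their signs, and the modulus of the negative one stays between the two positive ones. Therefore $P_{F_\theta}$ is the characteristic polynomial of $-F_\theta$, which is affine in $\theta$. \qed

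\subsection{A family of polyconvex functions}
The function
\[
 N(A)=\max\{\tr(Q^TA): Q^TQ=I,\ \det Q=-1\}
\]
is convex and isotropic. If $\det A>0$, it is the sum of the two largest singular values of $A$ minus the smallest one. Indeed, we may take $A$ diagonal and positive. By the quaternion formula, the diagonal of the rotation $-Q$ is a convex combination of $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$.

For $r\ge0$ we obtain the isotropic polyconvex functions
\[
 N_r(F)=N(F+r\Cof F),\qquad L_r(F)=\norm{F+r\Cof F}_2 .
\]
The singular values of $F+r\Cof F$ are $h_i=\lambda_i+rJ/\lambda_i$, so that $N_r=h_1+h_2+h_3-2\min_ih_i$ and $L_r=\max_ih_i$. Since
\[
 h_1-h_2=(\lambda_1-\lambda_2)(1-r\lambda_3),\qquad h_3-h_2=(\lambda_2-\lambda_3)(r\lambda_1-1),
\]
we have
\begin{equation}\label{eq:branch}
 N_r\ge h_1-h_2+h_3=\xi+r\eta,\qquad\text{with equality if }\ 1/\lambda_1\le r\le1/\lambda_3 .
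\end{equation}
If $G$ has the singular values $p,q,q$, in either order, then $(\xi,\eta,J)=(p,q^2,pq^2)$ and
\begin{equation}\label{eq:uniaxial}
 N_r(tG)=tp+rt^2q^2+2t\big((p-q)(rqt-1)\big)_+\qquad\text{for all }t>0 .
\end{equation}

\section{The hulls}\label{sec:hulls}
\subsection{Preparation}
Let $X\subset\W$ be compact and nonempty. We treat the incompressible and the isochoric case side by side:
\[
 \text{(inc)}\quad K(X)=\{F\in\SL:x(F)\in X\},\qquad\text{(iso)}\quad K(X)=\{F\in\GLp:x(F)\in X\}.
\]
In case (inc) all matrices are understood to have determinant one.

We first define a two-parameter family of curves in $\W$. Let $a,b>1$ with $\sqrt a\le b\le a^2$, and determine $\alpha,\beta>0$ by
\begin{equation}\label{eq:alphabeta}
 \sinh\beta=2\sinh\alpha,\qquad 2\alpha+\beta=\log(ab).
\end{equation}
Note that $\alpha<\beta<2\alpha$. Put
\[
 c=(ab)^{1/3}\ \text{ in case (inc)},\qquad c=\min\{a,b,e^\beta\}\ \text{ in case (iso)}.
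\]
Then $1<c\le\min\{a,b\}$, so Lemma~\ref{lem:inter} applies to
\[
 A=\diag(a,1,1),\qquad B=\diag(c,c,c/b).
\]
We are free to multiply $A$ and $B$ by a common positive factor. In case (inc) their determinants agree, and we normalize them to one. We call the set of shapes on the resulting segment the {\bf chord} $C(a,b)$.

Along the segment $\lambda_2$ increases strictly, because $P_A$ and $P_B$ have no common negative root. So $x_1-x_2$ decreases strictly from $\log a$ to $0$, and $x_2-x_3$ increases strictly from $0$ to $\log b$. The chord therefore meets every ray of $\W$ in exactly one point, which is nonzero and depends continuously on $a$, $b$ and the ray. We say that $x$ lies {\bf under} the chord if $x=\sigma x'$ with $x'\in C(a,b)$ and $0\le\sigma\le1$. Otherwise $x$ lies {\bf over} it.

The key fact is that every chord is the boundary of a polyconvex set.

\begin{Lemma}\label{lem:barrier}
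For every chord there is an isotropic polyconvex function $\Phi$ which vanishes on its segment. In case (iso) it also satisfies $\Phi(tA)\le0$ and $\Phi(tB)\le0$ for all $t>0$. Either $\Phi$ or the function $F\mapsto\det F\cdot\Phi(F^{-1})$ has the form
\begin{equation}\label{eq:form}
 \nu N_r+\varepsilon L_{r'}-\gamma\det-\,\delta,\qquad \nu,\varepsilon,r,r'\ge0,\quad\nu+\varepsilon>0 .
\end{equation}
In case (inc) one can take $\Phi=N_r-\delta$, with $1/\lambda_1\le r\le1/\lambda_3$ along the whole segment.
\end{Lemma}
\pf Let $p,q,q$ be the singular values of $A$, and $q',q',p'$ those of $B$. Then
\begin{equation}\label{eq:order}
 p'\le q<q'\le p .
\end{equation}

\emph{Case (inc).} Here $p=q^{-2}$ and $p'=q'^{-2}$. For $r=(qq')^{-2}$, the quantity $\xi+r\eta$ equals $\delta:=p+p'$ at both ends, and hence on the whole segment. Moreover $rq=p'/q\le1$ and $rq'=p/q'\ge1$. Since $\lambda_3\le q$ and $\lambda_1\ge q'$ on the segment, \eqref{eq:branch} gives $N_r=\delta$ there.

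\emph{Case (iso) with $c=e^\beta$.} We use the identity
\begin{equation}\label{eq:cubic}
 \mu_1t+\mu_2t^2-\gamma Jt^3-\delta=-(t-1)^2(\gamma Jt+\delta)\qquad\text{if }\ 2\mu_1+\mu_2=3\delta,\quad\mu_1+2\mu_2=3\gamma J,
\end{equation}
and two instances of the inequality between arithmetic and geometric means, valid for $t>0$:
\begin{equation}\label{eq:amgm}
 t(\rho t-1)_+\le\frac{(t-1)^2}{4(1-\rho)}\quad(0\le\rho<1),\qquad
 t(1-\rho t)_+\le\frac{(t-1)^2}{4(\rho-1)}\quad(\rho>1).
\end{equation}
The left-hand side of the first vanishes for $t\le1$, and that of the second for $t\ge1$.

We have $p/p'=e^{2\alpha}$ and $q'/q=e^\beta$. For $r=\sqrt{pp'}/(qq')$, the relation $\sinh\beta=2\sinh\alpha$ says that
\begin{equation}\label{eq:r}
 r=\frac{2(p-p')}{q'^2-q^2}=\frac{q^{-2}-q'^{-2}}{2(1/p'-1/p)} .
\end{equation}
We can therefore define
\begin{equation}\label{eq:gammadelta}
 3\delta=2p+rq^2=2p'+rq'^2,\qquad 3\gamma=q^{-2}+2r/p=q'^{-2}+2r/p',
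\end{equation}
and we put $\Phi=N_r-\gamma\det-\,\delta$. Inserting \eqref{eq:order} into \eqref{eq:r} gives
\[
 r\le\tfrac12(1/p+1/q),\qquad 1/r\le\tfrac12(p'+q').
\]
At $tA$, \eqref{eq:uniaxial} and \eqref{eq:cubic} yield
\[
 \Phi(tA)=-(t-1)^2(\gamma pq^2t+\delta)+2t(p-q)(rqt-1)_+ .
\]
The last term vanishes for $t\le1$. For $t>1$ it is at most $p(t-1)^2$, by \eqref{eq:amgm} and $1-rq\ge(p-q)/(2p)$. As $\gamma pq^2+\delta=p+rq^2$, we get $\Phi(tA)\le0$. At $tB$,
\[
 \Phi(tB)\le-\delta(t-1)^2+2t(q'-p')(1-rq't)_+\le\Big(\frac{p'+q'}2-\delta\Big)(t-1)^2,
\]
because $rq'-1\ge(q'-p')/(q'+p')$. This is nonpositive, since
\[
 \delta\ge\frac{2(p'^2+p'q'+q'^2)}{3(p'+q')}\ge\frac{p'+q'}2 .
\]
On the segment, $\Phi$ is convex and nonpositive at the ends. It is also bounded below by the affine function $\xi+r\eta-\gamma J-\delta$, which vanishes at the ends. So $\Phi$ vanishes on the segment.

\emph{Case (iso) with $c=a\le e^\beta$.} The argument is the same but needs the term $L_{r'}$. It is carried out in appendix~\ref{app:end}.

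\emph{Case (iso) with $c=b\le e^\beta$.} We have $P_{F^{-1}}(s)=s^3P_F(1/s)/J$. Hence inversion carries the singular values on the segment of $C(b,a)$ to those on the segment of $C(a,b)$, up to a common factor. Let $\Psi$ be the function \eqref{eq:form} that the previous case provides for $C(b,a)$. Then
\[
 \Phi(F)=\det F\cdot\Psi(F^{-1})=\nu N(rF+\Cof F)+\varepsilon\norm{r'F+\Cof F}_2-\gamma-\delta\det F
\]
is polyconvex and has the required properties. \qed

\begin{Proposition}\label{prop:sep}
Let $X$ lie under a chord, and let $\Phi$ be as in Lemma~\ref{lem:barrier}. Then $\Phi\le0$ on $K(X)$. If $x(F)$ lies over the chord, then $\Phi(tF)>0$ for some $t>0$, with $t=1$ in case (inc). In particular, the shapes of all matrices in $K(X)\pc$ lie under the chord.
\end{Proposition}
\pf By Lemmas~\ref{lem:maj} and~\ref{lem:inter}, $K(X)\subset K(\{x(A),x(B)\})^{(3)}$. Hence $\Phi\le0$ on $K(X)$.

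Let $x(F)=\sigma x(G)$ with $\sigma>1$ and $G$ on the segment, and choose $t$ with $\det(tF)=\det G$. Suppose that $\Phi(tF)\le0$. By Lemma~\ref{lem:maj}, $\Phi$ then vanishes at every matrix of this determinant whose shape $x$ satisfies $x(G)\prec x\prec x(F)$. These shapes fill a set with interior points. On an open part of it, $\Phi$ is a fixed nontrivial linear combination of $1$ and the six functions $e^{\pm x_i}$, by \eqref{eq:form}. This is impossible, because these seven functions are linearly independent on every open subset of $\W$.

The last assertion follows because $F\mapsto\Phi(tF)$ is polyconvex and nonpositive on $K(X)$. \qed

\subsection{Main result: three laminations suffice}
Let $K=K(X)$. Suppose that $x(F)$ lies under every chord under which $X$ lies. By Proposition~\ref{prop:sep} this holds for all $F\in K\pc$. We show that $F\in K^{(3)}$.

Write the parameters as
\[
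 a=e^{\sigma\kappa},\qquad b=e^{\sigma(1-\kappa)},\qquad\sigma>0,\quad\tfrac13\le\kappa\le\tfrac23 .
\]
Proposition~\ref{prop:sep} shows that, for fixed $\kappa$, a chord with smaller $\sigma$ lies under one with larger $\sigma$. It also shows that all shapes majorized by $x(A)$ lie under the chord. So the chords leave every bounded set as $\sigma\to\infty$. They shrink to the origin as $\sigma\to0$, since $x_1-x_3\le\sigma$ on them. Both limits are uniform in $\kappa$.

If $X=\{0\}$, it follows that $x(F)=0$. If $x(F)=0$, then $F\in K^{(2)}$ by Lemma~\ref{lem:maj}. So assume that $X\ne\{0\}$ and $x(F)\ne0$.

Call a chord \emph{supporting} if $X$ lies under it and meets it. For every $\kappa$ there is a supporting chord: take the least $\sigma$ for which $X$ lies under the chord. The values of $\sigma$ that belong to supporting chords stay in a compact subset of $(0,\infty)$.

The ray through $x(F)$ meets a supporting chord in a point $x^*\succ x(F)$. This point divides the chord into two closed arcs, one ending at $x(A)$ and one at $x(B)$. Let $I_A$ be the set of those $\kappa$ for which some supporting chord meets $X$ on the first arc, and define $I_B$ likewise. These sets are closed and cover $[\frac13,\frac23]$. Since the interval is connected, one of the following holds.

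\begin{itemize}
\item Some $\kappa$ lies in $I_A\cap I_B$. Then the lower of the two chords involved meets $X$ on both arcs, because a point of $X$ on the higher chord also lies on the lower one. So $x^*$ is the shape of a matrix on a rank-one segment with end points in $K$. Lemma~\ref{lem:maj} gives $F\in K^{(3)}$.
\item $I_B$ is the whole interval. For $\kappa=\frac13$ we have $b=a^2$ and $c=a$ in both cases. Then $\lambda_1$ and $J$ are constant on the segment, so every point of the arc from $x^*$ to $x(B)$ majorizes $x^*$. One of these points is in $X$, and hence $F\in K^{(2)}$.
\item $I_A$ is the whole interval. For $\kappa=\frac23$ we have $a=b^2$ and $c=b$. Now $\lambda_3$ and $J$ are constant on the segment, and $F\in K^{(2)}$ follows in the same way.
\end{itemize}

Consequently, if $F\notin K^{(3)}$, then $x(F)$ lies over a chord under which $X$ lies. In case (inc), Proposition~\ref{prop:sep} then gives $N_r(F)>\max_KN_r$ for the number $r$ of that chord. Since $x(F)$ majorizes a point of the chord, this $r$ lies in $[1/\lambda_1(F),1/\lambda_3(F)]$. Together with \eqref{eq:branch} we have obtained the following.

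\begin{Theorem}\label{thm:main}
Let $X\subset\W$ be compact and nonempty, and let $K=K(X)$ in either of the cases (inc) and (iso). Then
\[
 K^{(3)}=K^{\mathrm{rc}}=K^{\mathrm{qc}}=K\pc .
\]
A matrix belongs to this hull if and only if its shape lies under every chord under which $X$ lies. In case (inc), $F\in\SL$ belongs to the hull if and only if
\begin{equation}\label{eq:test}
 \xi(F)+r\,\eta(F)\le\max_KN_r\qquad\text{for all }r\in[1/\lambda_1(F),1/\lambda_3(F)] .
\end{equation}
\end{Theorem}

\section{The minimization}\label{sec:min}
\subsection{Unitarily invariant norms}
Fix a unitarily invariant norm, and put
\[
 B_\varrho=\{F\in\SL:\omega(F)\le\varrho\},\qquad S_r(\varrho)=\max_{B_\varrho}N_r .
\]
The function $S_r(\varrho)$ is continuous in $(r,\varrho)$.

\begin{Theorem}\label{thm:norms}
For every unitarily invariant norm and every $F\in\SL$,
\begin{equation}\label{eq:formula}
 \omega^\flat(F)=\min\big\{\varrho\ge0:\ \xi(F)+r\eta(F)\le S_r(\varrho)\ \text{ for all }r\in[1/\lambda_1,1/\lambda_3]\big\}.
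\end{equation}
If the norm is scaled so that $\norm{\diag(2,-1,-1)}=2$, then
\begin{equation}\label{eq:log2}
 \norm{\log U}_2\le\omega^\flat(F)\le\norm{\log U}_2+\log2 .
\end{equation}
In particular, $\omega^\flat=\omega$ on all of $\SL$ if and only if the norm is a multiple of the spectral norm on trace-free diagonal matrices.
\end{Theorem}
\pf By Theorem~\ref{thm:main}, the right-hand side of \eqref{eq:formula} is the least $\varrho$ with $F\in B_\varrho\pc=B_\varrho^{(3)}$. It is at most $\omega^\flat(F)$ by \eqref{eq:jensen}. The reverse inequality follows from Theorem~\ref{thm:MS}, applied to $O=\{\omega<\varrho+\epsilon\}$ for every $\epsilon>0$.

Every $x\in\W$ majorizes $x_1(1,-\frac12,-\frac12)$ and $|x_3|(\frac12,\frac12,-1)$. Hence
\[
 \omega(F)\ge\norm{\log U}_2=\log\max\{\norm F_2,\norm{\Cof F}_2\}.
\]
The maximum on the right is polyconvex, and this gives the lower bound in \eqref{eq:log2}.

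The set $B_\varrho$ contains the ends of the chord with $a=b=e^{3\varrho/2}$, where $(\xi,\eta)=(e^{\pm\varrho},e^{\mp\varrho})$. At the midpoint of its segment $\xi=\eta=\cosh\varrho$, so that $P(s)=(s+1)(s^2-(1+\cosh\varrho)s+1)$. The shape of the midpoint is therefore
\begin{equation}\label{eq:mid}
 (v,0,-v)\qquad\text{with}\quad 2\cosh v=1+\cosh\varrho .
\end{equation}
For $\varrho=\norm{\log U}_2+\log2$ we get $v\ge\norm{\log U}_2$. Then $x(F)\prec(v,0,-v)$, and the upper bound follows.

Finally, if $\omega^\flat=\omega$, then \eqref{eq:log2} and the homogeneity of norms give $\omega=\norm{\log U}_2$. The converse is contained in the lower bound. \qed

\subsection{The exponentiated Hencky energy}
In this subsection the norm is the Frobenius norm. For $F\in\SL$ put $u=|x_2|/2$ and $v=(x_1-x_3)/2$. Then $v\ge3u$ and
\[
 \omega^2=6u^2+2v^2,\qquad N_1=\xi+\eta=4\cosh u\cosh v-2\cosh2u .
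\]
Define
\[
 \Z=\Big\{F\in\SL:\ \frac{\tanh u}u\,(\cosh v-2\cosh u)>3\,\frac{\sinh v}v\Big\},
\]
where the quotients are extended continuously to $0$.

\begin{Theorem}\label{thm:hencky}
\begin{itemize}
\item[(a)] If $F\in\SL\setminus\Z$, then $\omega^\flat(F)=\omega(F)$. If $F\in\Z$, then
\[
 \omega^\flat(F)=\min\{\omega(G):G\in\SL,\ N_1(G)=N_1(F)\}<\omega(F).
\]
\item[(b)] For $k\ge\frac14$, the function $W_k^\flat=\exp(k(\omega^\flat)^2)$ is the restriction to $\SL$ of a finite convex function of $(F,\Cof F)$, and \eqref{eq:envelope} holds. It is the polyconvex, quasiconvex and rank-one convex envelope of $W_k$ on $\SL$.
\end{itemize}
\end{Theorem}

For $d\ge0$ let
\[
 f_d(u,v)=2\cosh(u+d)\cosh v-\cosh(2u-d).
\]
For $u,v\ge0$ we regard $f_d$ as a function of $p=u^2$ and $q=v^2$. The proof uses the following lemma, which is proved in appendix~\ref{app:max}.

\begin{Lemma}\label{lem:max}
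Let $d\ge0$ and $\Lambda>0$. The function $\mathcal G=f_d-\Lambda e^{(3p+q)/2}$ has exactly one maximum point in the quadrant $p,q\ge0$. Every point with $p>0$ and $\mathcal G_p=\mathcal G_q=0$ is this maximum point.
\end{Lemma}

\noindent{\sc proof of Theorem~\ref{thm:hencky}}.
On $\SL$ we have $h_i=2\sqrt r\cosh(x_i-\frac12\log r)$, and $N_r$ is the largest of the three sums of the $h_i$ with one minus sign. Let $d=\frac12|\log r|$. Write the unordered entries of $x$ as $\pm(u+v,-2u,u-v)$ with $u\in\R$ and $v\ge0$, taking the upper sign for $r\le1$ and the lower sign for $r>1$. The sum with the minus sign at the second entry is then $2\sqrt r\,f_d(u,v)$.

For $u>0$ we have $f_d(u,v)\ge f_d(-u,v)$, with strict inequality if $d>0$. Also, $f_d$ is strictly increasing in $v$. Hence
\[
 S_r(\varrho)=2\sqrt r\,\max\{f_d:\ p,q\ge0,\ 3p+q=\varrho^2/2\},
\]
and $S_r$ is strictly increasing.

\emph{Concavity.} Regard $S_r$ as a function of $\tau=e^{\varrho^2/4}=e^{(3p+q)/2}\ge1$. It is continuous, increasing, unbounded and $o(\tau)$. By Lemma~\ref{lem:max}, a line of positive slope that lies above its graph touches the graph at most once. So $S_r$ equals its concave envelope and is concave in $\tau$.

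It follows that for $\varrho>0$, every maximum point of $f_d$ on $3p+q=\varrho^2/2$ maximizes $\mathcal G$ for one and the same $\Lambda>0$. By Lemma~\ref{lem:max} again:
\begin{equation}\label{eq:unique}
 \text{for $r\ne1$, all maximum points of $N_r$ on $B_\varrho$ have the same shape.}
\end{equation}

\emph{Part (b).} Let $\Gamma_r$ be the inverse of $\tau\mapsto S_r$, extended by $1$ to the left of its domain. It is convex and nondecreasing. By Theorem~\ref{thm:main}, $F\in B_\varrho\pc$ if and only if $N_r(F)\le S_r(\varrho)$ for all $r>0$. Hence
\begin{equation}\label{eq:sup}
 W_k^\flat(F)=\sup_{r>0}\ \Gamma_r\big(N(F+r\Cof F)\big)^{4k}.
\end{equation}
For $4k\ge1$ the right-hand side is convex in $(F,\Cof F)$. It is finite for all values of these two arguments. Indeed,
\[
 N(F+rC)\le3(1+r)\max\{\norm F_2,\norm C_2\},
\]
whereas the two uniaxial shapes on the boundary of $B_\varrho$ give $S_r(\varrho)\ge\frac12(1+r)e^{\varrho\sqrt{2/3}}$.

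Since $W_k^\flat\le W_k$, inequality \eqref{eq:jensen} gives ``$\ge$'' in \eqref{eq:envelope}. The definition \eqref{eq:flat} gives ``$\le$''. A function below $W_k$ that is rank-one convex on $\SL$ is at most $e^{k\varrho^2}$ on $B_\varrho^{(3)}$, and so it lies below $W_k^\flat$. This proves (b). It also shows that $\omega^\flat$ is continuous.

\emph{Part (a).} Let $u,v$ now be the numbers belonging to $F$. If $u>0$, put
\[
 D(d)=\partial_pf_d-3\,\partial_qf_d=\frac{\sinh(u+d)\cosh v-\sinh(2u-d)}u-3\cosh(u+d)\frac{\sinh v}v .
\]
From $v\ge3u$ we get $D'(d)>0$ and $D(2u)\ge0$. The number $D(0)$ is also defined for $u=0$, and $F\in\Z$ means exactly that $D(0)>0$.

Let $F\notin\Z$ and $u>0$. Then $D(d)=0$ for some $d\in[0,2u]$. So $(u^2,v^2)$ is a critical point of $\mathcal G$ for a suitable $\Lambda>0$, and by Lemma~\ref{lem:max} it is the maximum point. Hence $N_r(F)=S_r(\omega(F))$ for $r=e^{2d}$ or $r=e^{-2d}$. As $S_r$ is strictly increasing, $\omega^\flat(F)=\omega(F)$.

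If $F\notin\Z$ and $u=0<v$, then matrices with the same $v$ and small $u>0$ are not in $\Z$ either. The equality follows by continuity. For $v=0$ it is trivial.

Let $F\in\Z$ and $\varrho=\omega^\flat(F)$. Then $\varrho>0$, since $B_0\pc=\SO$. By \eqref{eq:formula} and compactness there is $r\in[1/\lambda_1,1/\lambda_3]$ with
\[
 N_r(F)=\xi(F)+r\eta(F)=S_r(\varrho).
\]
Suppose that $\omega(F)=\varrho$. Then $(u,v)$ or $(-u,v)$ maximizes $f_d$ on the ellipse $6u^2+2v^2=\varrho^2$. For $d=0$ this forces $D(0)\le0$. For $d>0$ it forces the plus sign, then $u>0$ (because $\partial_uf_d>0$ at $u=0$), and then $D(d)=0$. Both conclusions contradict $D(d)\ge D(0)>0$. Thus $\omega(F)>\varrho$.

Now write $F\in B_\varrho^{(3)}$ as a laminate of matrices in $B_\varrho$ with positive weights. All of them maximize $N_r$ on $B_\varrho$, because $N_r$ is rank-one convex. If $r\ne1$, they have a common shape by \eqref{eq:unique}. This shape majorizes $x(F)$, since $\norm F_2$ and $\norm{\Cof F}_2$ are polyconvex. That would give $\omega(F)\le\varrho$. Hence $r=1$ and $S_1(\varrho)=N_1(F)$, which is the asserted formula. \qed

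By \eqref{eq:log2}, $W_k^\flat$ grows faster than every power of $\norm F_F$. Ball's existence theory for incompressible materials \cite{Ball} therefore applies to it. If a minimizer of the relaxed energy has its gradient outside $\Z$ almost everywhere, then it also minimizes the original energy.

The function $\cosh v-2-3v^{-1}\sinh v$ is increasing, as its power series shows. Let $v_0=3.435\ldots$ be its positive zero, so that $2v_0^2=23.6\ldots$.

\begin{Corollary}
For $k\ge\frac14$ we have $W_k^\flat(F)=W_k(F)$ whenever $F\in\SL$ and $\norm{\log U}_F^2\le2v_0^2$. For every $k>0$ and $v>v_0$, the energy $W_k$ violates the Legendre--Hadamard condition at $\diag(e^v,1,e^{-v})$, in a volume-preserving direction.
\end{Corollary}
\pf If $F\in\Z$, then $\cosh v-2>3v^{-1}\sinh v$. So $v>v_0$ and $\omega^2>2v_0^2$, which proves the first claim.

For the second, consider the segment in \eqref{eq:mid}. Along it $N_1=2f_0$ is constant, and $x_2$ has a nonzero derivative. At the midpoint $p=0$ and $dq/dp=-\partial_pf_0/\partial_qf_0<-3$. So $\omega^2=6p+2q$ has a nondegenerate maximum there, and so does $W_k$. \qed

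The choice $v=3.6$ gives $\norm{\dev\log U}_F^2=25.92<27$. Conjecture~7.1 of \cite{NGL} is therefore false in three dimensions.

\subsection{Limits of quasiconformal mappings}\label{sec:qc}
For $M>1$ let $\alpha,\beta$ be given by \eqref{eq:alphabeta} with $a=b=M$, and put
\[
 H_*(M)=\exp\Big(2\arcosh\frac{3+2\cosh\alpha+\cosh\beta}6\Big).
\]

\begin{Theorem}\label{thm:qc}
Let $\varphi_j$ be orientation-preserving quasiconformal mappings of a domain in $\R^3$ with $H(\nabla\varphi_j)\le M$ almost everywhere. Suppose that they converge locally uniformly to a nonconstant map $\varphi$. Then
\[
 H(\nabla\varphi)\le H_*(M)\qquad\text{almost everywhere.}
\]
For every $M>1$, equality holds for some sequence of piecewise affine homeomorphisms of $\R^3$ with a linear limit.
\end{Theorem}
\pf We work in case (iso). We first show that any two different shapes with the same distortion $M'>1$ are joined by a rank-one segment on whose interior $H>M'$. (This refines the failure of rank-one convexity found in \cite{Iwaniec,HM}.)

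Let $F=\diag(M',m,1)$ and $G=t\diag(M',m',1)$ with $1\le m<m'\le M'$. For $t<1$ close to $1$, Lemma~\ref{lem:inter} applies. For $0<\theta<1$, the numbers $\lambda_3(F_\theta)\in(t,1)$ and $\lambda_1(F_\theta)\in(tM',M')$ solve $g(s)=\theta/(1-\theta)$, where $g=-P_F/P_G$. The function $g$ decreases from $\infty$ to $0$ on each of these two intervals. For $s\in(t,1)$,
\[
 \frac{g(M's)}{g(s)}=\frac{(M's+m)(s+tm')(M's-1)(tM'-s)}{(M's+tm')(s+m)(M's-t)(M'-s)}
 \longrightarrow\frac{(M'+m)(1+m')}{(M'+m')(1+m)}>1
\]
uniformly as $t\to1$. Thus $g(M'\lambda_3)>g(\lambda_1)$ for $t$ close to $1$, which means $\lambda_1>M'\lambda_3$.

Apply this to the two ends of the chord $C=C(M,M)$. The resulting curve meets every ray of $\W$ and satisfies $H\ge M$. It lies under $C$ by Proposition~\ref{prop:sep}. Hence $X=\{x\in\W:x_1-x_3\le\log M\}$ lies under $C$. Since $X$ contains the ends of $C$, the hull of $K(X)$ consists exactly of the matrices whose shape lies under $C$.

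By the first step, $H$ attains its maximum on this hull at only one shape. The hull is invariant under inversion, so this shape is the point of $C$ with $x_2=0$.

To compute it, note that $e^\beta<M$ because $\beta<2\alpha$. So $c=e^\beta$, and we may scale $A$ and $B$ so that
\[
 (p,q)=(e^\alpha,e^{-\beta/2}),\qquad(p',q')=(e^{-\alpha},e^{\beta/2}).
\]
Then $r=1$, and \eqref{eq:gammadelta} gives $\gamma=\delta=\frac13(2\cosh\alpha+\cosh\beta)$. The relations $2\xi+\eta=3\delta$ and $\xi+2\eta=3\gamma J$ hold at both ends and hence on the segment. As $\det A<1<\det B$, some matrix $F_\theta$ on the segment has $J=1$. For it $\xi=\eta=\delta$, and so $P(s)=(s+1)(s^2-(1+\delta)s+1)$. Therefore $x_2=0$ and $H(F_\theta)=H_*(M)$.

The limit $\varphi$ is quasiconformal, and the minors of $\nabla\varphi_j$ converge weakly in $L^1_{\rm loc}$ to those of $\nabla\varphi$ (see \cite{IM}). Let $\Phi$ be the function of the chord $C$. The inequalities $\Phi(t\nabla\varphi_j)\le0$, $t>0$, are closed convex constraints on the minors, so they pass to the limit. By Proposition~\ref{prop:sep}, the shape of $\nabla\varphi$ lies under $C$ almost everywhere. This proves the bound.

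For equality, write $F_1-F_0=n'\otimes n$ for the ends of the segment. Let $\chi$ be a continuous periodic function with slopes $-\theta$ and $1-\theta$. The homeomorphisms
\[
 \varphi_j(y)=F_\theta\,y+j^{-1}\chi(j\,n\cdot y)\,n'
\]
have the gradients $F_0$ and $F_1$, both with $H=M$. They converge uniformly to the linear map $F_\theta$. \qed

As $M\to\infty$ we have $e^\beta\sim2e^\alpha$ and $M^2\sim2e^{3\alpha}$, so that
\[
 H_*(M)\sim\tfrac49e^{2\alpha}\sim\tfrac19\,2^{4/3}M^{4/3}.
\]
For example, $H_*(1000)\approx2900$. The factor $\sqrt2$ conjectured in \cite{HM} is thus exceeded.

\subsection{Compressible materials}
Theorem~\ref{thm:main} covers all isotropic constraints of bounded distortion that do not involve the volume. Theorem~\ref{thm:hencky}, however, concerns the incompressible energy only. We have not computed the envelope of $W_k$ for $k<\frac14$, nor that of the compressible model of \cite{NGL}. In particular we do not claim that $W_k$ is elliptic in volume-changing directions up to $2v_0^2$. Note also that \eqref{eq:hulls} is a statement about sets. The passage to the energy in \eqref{eq:sup} used the concavity of $S_r$, a property that we proved for the Frobenius norm and the exponential.

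\section{Appendix}
\subsection{Chords along which $\lambda_1$ is constant}\label{app:end}
We prove Lemma~\ref{lem:barrier} in case (iso) with $c=a\le e^\beta$. Scale so that $A=\diag(1,y,y)$ and $B=\diag(1,1,z)$, with $y=1/a$ and $z=1/b$. Put
\[
 \zeta=\frac{a^2-b}{b-1}\ge0,\qquad\text{so that}\qquad z=\frac{1+\zeta}{a^2+\zeta},\quad1-z=\frac{a^2-1}{a^2+\zeta}.
\]
From $a\le e^\beta$ and \eqref{eq:alphabeta} we get $2\alpha\le\log b$. Hence $a-1/a\le2(\sqrt b-1/\sqrt b)$, which is equivalent to
\begin{equation}\label{eq:kink}
 a^2(3-\zeta)\ge\zeta(1+\zeta).
\end{equation}
So $\zeta<3$. Also $\zeta\le a$, because $1+\zeta\ge\zeta(3-\zeta)$.

\emph{The coefficients.} Let
\[
 m_1=\frac{a^2+\zeta}{a^2-\zeta},\qquad m_2=\frac{2+\zeta}{2(a-1)},\qquad m=\max\{m_1,m_2\}\ge1 .
\]
The inequality $m_2>m_1$ is equivalent to $a^2(4+\zeta-2a)>\zeta^2+2a\zeta$. It implies $\zeta<2$, since otherwise
\[
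 a^2(4+\zeta-2a)\le a^2(4-a)\le4a\le2a\zeta .
\]
In all cases
\begin{equation}\label{eq:m}
 m(\zeta-1)\le2 .
\end{equation}
For $m=m_1$ this is \eqref{eq:kink}. For $m>m_1$ it follows from $\zeta<2$ and $\zeta\le a$.

We define $\Phi$ by \eqref{eq:form} with
\begin{gather*}
 \nu=\zeta m,\qquad r=1+1/m,\qquad\varepsilon=2+m-\zeta m,\qquad\gamma=a^2m,\qquad\delta=1+m,\\
 \varepsilon r'=a^2(m-1)-\zeta(1+m).
\end{gather*}
Here $\varepsilon\ge0$ by \eqref{eq:m}. If $m=m_1$, the last expression vanishes and we take $r'=0$. If $m>m_1$, it is positive and
\begin{equation}\label{eq:rprime}
 \varepsilon-\varepsilon r'=1+(a-1)(a-\zeta/2)\ge1 .
\end{equation}
In both cases $0\le r'<1$.

The function
\[
 \Phi_0=\nu(\xi+r\eta)+\varepsilon(\lambda_1+r'\lambda_2\lambda_3)-\gamma J-\delta
\]
is a lower bound for $\Phi$. Put $w=\zeta(1-z)=a^2z-1\ge0$. At $tA$ and at $tB$, the function $\Phi_0$ has the form \eqref{eq:cubic}, with
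\[
 (\mu_1,\mu_2,\gamma J)=(2+m,\ m-1,\ m)\quad\text{and}\quad(2+m-mw,\ m-1+2mw,\ m+mw),
\]
respectively. On both rays, therefore,
\begin{equation}\label{eq:reserve}
 -\Phi_0\ge(1+m)(t-1)^2\ \text{ for }t\le1,\qquad-\Phi_0\ge(1+2m)(t-1)^2\ \text{ for }t\ge1 .
\end{equation}

\emph{The end $A$.} We have
\[
 (\Phi-\Phi_0)(tA)=2\nu t(1-y)(ryt-1)_++\varepsilon t(1-y)(r'yt-1)_+ .
\]
The first term is absent if $\zeta=0$. If $\zeta>0$, then $m(a-1)\ge1+\zeta/2$ gives $ry<1$ and
\[
 \frac{1-y}{1-ry}=\frac{m(a-1)}{m(a-1)-1}\le\frac{2+\zeta}\zeta .
\]
So $(\Phi-\Phi_0)(tA)$ vanishes for $t\le1$. For $t>1$, by \eqref{eq:amgm}, it is at most $(t-1)^2$ times
\[
 \frac{m(2+\zeta)}2+\frac\varepsilon4=\frac{m(5+\zeta)}4+\frac12\le1+2m .
\]

\emph{The end $B$.} We have
\[
 (\Phi-\Phi_0)(tB)=2\nu t(1-z)(1-rt)_++\varepsilon t(1-z)(r't-1)_+ .
\]
For $t\le1$ only the first term occurs, and it is at most $\frac12\zeta m^2(1-z)(t-1)^2$. We claim that $\zeta m^2(1-z)\le2+2m$.
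\begin{itemize}
\item If $m=m_1$, then $m(1-z)=(a^2-1)/(a^2-\zeta)$. This is at most $1$ for $\zeta\le1$, and at most $1+1/\zeta$ for $\zeta>1$. In the second case the claim follows from \eqref{eq:m}.
\item If $m>m_1$, then $\zeta<2$ and $\zeta\le a$ give $\zeta m(1-z)\le2\zeta(a+1)/(a^2+\zeta)\le2$.
\end{itemize}
For $t\ge1$ only the second term occurs, and only if $m>m_1$. By \eqref{eq:amgm} and \eqref{eq:rprime} it is at most $\frac14\varepsilon^2(1-z)(t-1)^2$. Here $\varepsilon\le1+2m$ and
\[
 \varepsilon(1-z)\le2+\frac{(2+\zeta)(1-\zeta)_+(a+1)}{2(a^2+\zeta)}\le4 .
\]

Comparison with \eqref{eq:reserve} gives $\Phi(tA)\le0$ and $\Phi(tB)\le0$ for all $t>0$. On the segment $\lambda_1=1$ and $\lambda_2\lambda_3=J$. So $\Phi_0$ is affine there and vanishes identically. Since $\Phi\ge\Phi_0$ is convex on the segment and nonpositive at its ends, it vanishes as well. \qed

\subsection{Proof of Lemma~\ref{lem:max}}\label{app:max}
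Write $f=f_d$ and
\[
 w=u+d,\qquad y=2u-d=3u-w,\qquad m=\tfrac12\Lambda e^{(3p+q)/2}.
\]
Then $\mathcal G_p=f_p-3m$ and $\mathcal G_q=f_q-m$, where $f_q=v^{-1}\sinh v\cosh w$.

The function $v^{-1}\sinh v\,e^{-v^2/2}$ decreases strictly to $0$. So for fixed $p$, $\mathcal G$ has exactly one maximum point $q(p)\ge0$, and $\mathcal G_q$ has no other zero. The point $q(p)$ depends continuously on $p$. The function $p\mapsto\mathcal G(p,q(p))$ is continuous, tends to $-\infty$, and has the derivative $\mathcal G_p(p,q(p))$ for $p>0$.

We show that each stationary point $p>0$ of this function gives a strict local maximum of $\mathcal G$ on the quadrant. The function then has no local minimum in $(0,\infty)$. It is thus either strictly decreasing, or strictly increasing up to its only stationary point and strictly decreasing afterwards. This proves the lemma.

Write $f=E-g$, where $E=2\cosh w\cosh v=2e^\ell$ and $g=\cosh y$. With $\chi=v^{-1}\tanh v\in(0,1]$ and primes for derivatives in $p$, we have
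\begin{gather*}
 \ell_p=\frac{\tanh w}{2u},\qquad\ell_q=\frac\chi2,\qquad\ell_{pq}=0,\\
 \ell_{pp}=-\frac{u^{-1}\tanh w-\cosh^{-2}w}{4u^2}<0,\qquad\ell_{qq}=-\frac{\chi-\cosh^{-2}v}{4v^2}<0,\\
 g'=\frac{\sinh y}u,\qquad g''=\frac1{u^2}\Big(\cosh y-\frac{\sinh y}{2u}\Big)>0 .
\end{gather*}
The signs use $w\ge u$ and $y\le2u$. At $v=0$ one has $\ell_{qq}=-\frac16$.

\emph{Stationary points with $q=0$ and $\mathcal G_q<0$.} It suffices to show that $\mathcal G_{pp}<0$. The inequality $f_p=3m>3f_q$ reads $\sinh w-\sinh y>3u\cosh w$. This is impossible for $w\le3u$, so $w>3u$ and $y<0$. Hence $3m=E_p-g'>E_p$, while
\[
 \frac{E_{pp}}{E_p}=\frac{\coth w-1/u}{2u}\le\frac1{2u}\Big(1-\frac2{3u}\Big)\le\frac3{16}.
\]
Therefore $\mathcal G_{pp}=E_{pp}-g''-\frac92m<0$.

At all other stationary points $m=f_q=E\chi/2$, and $\mathcal G_p=0$ becomes
\begin{equation}\label{eq:stat}
 \sinh y=\tfrac12E\,(\tanh w-3u\chi).
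\end{equation}
In a direction $(\dot p,\dot q)\ne0$ put $\dot T=3\dot p+\dot q$ and $\dot\ell=\ell_p\dot p+\ell_q\dot q$. The second derivative of $\mathcal G$ in this direction is
\begin{equation}\label{eq:hess}
 E\dot\ell^2+E\ell_{pp}\dot p^2+E\ell_{qq}\dot q^2-g''\dot p^2-\tfrac12m\dot T^2 .
\end{equation}
We show that it is negative.

\emph{The case $y\ge0$.} By stationarity $E\dot\ell=m\dot T+g'\dot p$. The Cauchy--Schwarz inequality gives
\[
 (E\dot\ell)^2\le\big(2m+g'^2/g''\big)\big(\tfrac12m\dot T^2+g''\dot p^2\big).
\]
So \eqref{eq:hess} is negative as soon as $g'^2/g''\le E-2m=E(1-\chi)$. This is trivial for $y=0$. For $y>0$, we use \eqref{eq:stat} and $\tanh w\le3u$ to get
\[
 \frac{g'^2}{g''}=\frac{2\sinh y}{2\coth y-1/u}\le E(1-\chi)\,\frac{\tanh w}{2\coth y-1/u}.
\]
It remains to check that
\[
 \psi(y):=2\coth y-\tanh(3u-y)\ge1/u\qquad\text{for }0<y\le2u .
\]
This is clear if $u\ge1$ or $y\le u$, since then $2\coth y-1/u\ge1$. Let $u<1$ and $u<y\le2u$. The function $\psi$ is convex, $\psi(2u)=\coth u$, and with $s=\sinh^2u$,
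\[
 \psi'(2u)=\frac{2s-1}{2s(1+s)}\le\frac3{10},
\]
because $6s^2-14s+10>0$. Hence $\psi(y)\ge\coth u-\frac3{10}u\ge1/u$. The last step uses $\coth u-1/u\ge u/3-u^3/45$.

\emph{The case $y<0$.} By \eqref{eq:stat}, the number $\vartheta=\tanh w/(3u\chi)$ lies in $(0,1)$, and
\[
 |\sinh y|=\frac{1-\vartheta}\vartheta\,\sinh w\cosh v .
\]
Since $|y|<w$, we obtain $(1-\vartheta)\cosh v\le\vartheta$. Moreover
\[
 \frac{\ell_q^2}{|\ell_{qq}|}=\frac{v\sinh^2v}{\sinh v\cosh v-v}\le2\cosh v .
\]
Indeed, $\sinh v\cosh v-v$ has the derivative $2\sinh^2v$, while the derivative of $v\sinh^2v/(2\cosh v)$ is at most $\frac32\sinh^2v$.

Now $\dot\ell=\ell_q(\vartheta\dot T+(1-\vartheta)\dot q)$, and the Cauchy--Schwarz inequality gives
\[
 \dot\ell^2\le\Big(\vartheta^2\chi+(1-\vartheta)^2\frac{\ell_q^2}{|\ell_{qq}|}\Big)\Big(\tfrac12\ell_q\dot T^2+|\ell_{qq}|\dot q^2\Big).
\]
The first factor is at most $\vartheta^2+2\vartheta(1-\vartheta)<1$. As $m=E\ell_q$, the expression \eqref{eq:hess} is negative in this case too. \qed

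\end{document}
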